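\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Addition-deletion for free hypersurfaces]
{On hypersurfaces arising from free hypersurfaces by addition-deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

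\begin{abstract}
A. Dimca has shown that a plane curve which differs from a free curve by one line is free or plus-one generated. We prove this for reduced hypersurfaces and hyperplanes in any projective space $\PP^n$, the addition statement being expressed by logarithmic forms. Then we replace the hyperplane by an arbitrary reduced hypersurface $W$. We show that deleting $W$ from (or adding $W$ to) a free hypersurface always produces at most one extra generator if and only if the homogeneous coordinate ring of $W$ is factorial. The proof realizes every divisor class of a normal $W$ by a suitable free hypersurface. It also gives the sharp bound for the number of generators for all plane curves $W$ and all smooth hypersurfaces $W$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x_0,\ldots,x_n]$ with $n\geq 2$, let $\mm=(x_0,\ldots,x_n)$, and let $V:f=0$ be a reduced hypersurface of degree $d\geq 1$ in $\PP^n$, with Jacobian ideal $J_f$. We grade the derivations of $S$ by the degree of their coefficients and set
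$$D(f)=\{\theta\in \Der(S) : \theta(f)\in (f)\}, \quad D_0(f)=\{\theta\in \Der(S) : \theta(f)=0\}.$$
If $E$ is the Euler derivation, then $D(f)=SE\oplus D_0(f)$, and we identify the module of Jacobian syzygies $D_0(f)$ with $D(f)/SE$. It is reflexive of rank $n$. Its dual $D_0(f)^*=\Hom_S(D_0(f),S)$ is the module of logarithmic $1$-forms vanishing on $E$. The hypersurface $V$ is {\it free} with {\it exponents} $d_1\leq\ldots\leq d_n$ if $D_0(f)\simeq\bigoplus_i S(-d_i)$. It is {\it locally free} if the sheaf on $\PP^n$ associated to $D_0(f)$ is locally free, which is always the case for $n=2$.

We write $m(M)$ for the minimal number of generators of a graded module $M$. A graded module $M$ of rank $n$ will be called {\it plus-one generated} if it has a minimal resolution
$$0\to S(-c-1)\to S(-c)\oplus\bigoplus_{i=1}^nS(-c_i)\to M\to 0$$
in which the linear form $S(-c-1)\to S(-c)$ is non-zero. This is the strict version of the notion introduced by T. Abe \cite{Abe}, see also \cite{ADe,DS}. We say that $V$ is {\it plus-one generated} (resp. {\it dual plus-one generated}) if $D_0(f)$ (resp. $D_0(f)^*$) is such a module. For plane curves one has $D_0(f)^*\simeq D_0(f)(d-1)$, so the two notions agree.

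A. Dimca proved in \cite[Theorems 1.1 and 1.2]{Dim} that deleting a line from a free curve, or adding a line to it, gives a free or plus-one generated curve, see also \cite{MP}. Later A. M\u acinic \cite{Mac} treated the addition and deletion of a smooth conic, and Abe, Dimca and P. Pokora \cite{ADP} bounded the type of a union of two plane curves. In higher dimensions, the results known to us concern hyperplane arrangements and multiarrangements. There the deletion theorem is due to Abe \cite[Theorem 1.4]{Abe}, and the addition theorem to Abe and G. Denham \cite{ADe}. Our first result holds in every dimension, with no assumption on the singularities.

\begin{thm}
\label{thm1}
Let $V$ be a reduced hypersurface in $\PP^n$, let $H$ be a hyperplane not contained in $V$, and set $V'=V\cup H$.
\begin{enumerate}
\item If $V'$ is free, then $V$ is free or plus-one generated.
\item If $V$ is free, then $V'$ is free or dual plus-one generated.
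\end{enumerate}
\end{thm}

The word ``dual'' cannot be dropped when $n\geq 3$, see Example \ref{ex2}. Our main result determines which hypersurfaces may take the place of $H$. From now on, $W:g=0$ is a reduced hypersurface of degree $e\geq 1$ and $R=S/(g)$. The hypersurface $V$ is always assumed to have no component in common with $W$, and $V'=V\cup W$ has the equation $f'=fg=0$.

\begin{thm}
\label{thm2}
For a reduced hypersurface $W$ in $\PP^n$, the following are equivalent.
\begin{enumerate}
\item For every $V$ such that $V'$ is free, one has $m(D_0(f))\leq n+1$.
\item For every free $V$, one has $m(D_0(f')^*)\leq n+1$.
\item The ring $R$ is factorial.
\end{enumerate}
Moreover, each of the two claims in Theorem \ref{thm1} holds for all $V$, with $W$ in place of $H$, if and only if $W$ is a hyperplane.
\end{thm}

In the plane, condition (3) holds only for lines. For a smooth surface in $\PP^3$ it means that the Picard number is one. For $n\geq 4$ it holds for every smooth $W$, and more generally when $\dim\Sing W\leq n-5$, by Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA}.

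In the factorial case we can give the resolutions. Let $\tau(V)$ be the degree of the codimension two part of the scheme defined by $J_f$. For a curve this is the total Tjurina number. We set
\begin{equation}
\label{eqk}
k=\frac{\tau(V')-\tau(V)}{e}-d-e+1.
\end{equation}

\begin{thm}
\label{thm3}
Assume that $R$ is factorial and that $V'$ is free with exponents $(d_1',\ldots,d_n')$. Then $k$ is an integer and one of the following holds.
\begin{enumerate}
\item $V$ is free, $d_j'=k+e$ for some $j$, and the exponents of $V$ are obtained by replacing $d_j'$ by $d_j'-e$.
\item There is a minimal resolution
$$0\to S(-k-e)\to S(-k)\oplus\bigoplus_{i=1}^nS(-d_i')\to D_0(f)\to 0,$$
in which the component $S(-k-e)\to S(-k)$ is $g$.
\end{enumerate}
If $V$ is locally free, then $V$ is free if and only if $k+e\leq d_n'$.
\end{thm}

\begin{thm}
\label{thm4}
Assume that $R$ is factorial and that $V$ is free with exponents $(d_1,\ldots,d_n)$. Then $k$ is an integer and one of the following holds.
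\begin{enumerate}
\item $V'$ is free, $d_j=k$ for some $j$, and the exponents of $V'$ are obtained by replacing $d_j$ by $d_j+e$.
\item There is a minimal resolution
$$0\to S(k)\to S(k+e)\oplus\bigoplus_{i=1}^nS(d_i)\to D_0(f')^*\to 0,$$
in which the component $S(k)\to S(k+e)$ is $g$.
\end{enumerate}
If $V'$ is locally free, then $V'$ is free if and only if $k\geq d_1$.
\end{thm}

For a plane curve and a line one has $k=d-r-\epsilon$, where $r$ is the number of intersection points and $\epsilon$ is the invariant introduced in \cite{Dim}. Hence these two results extend \cite[Theorems 1.3 and 1.4]{Dim}.

The harder part of Theorem \ref{thm2} is the necessity of condition (3), since one has to produce free hypersurfaces adapted to a given $W$. We call a non-empty reduced subscheme $Z\subset W$ of pure codimension one {\it admissible} if no component of $Z$ lies in $\Sing W$ and $Z$ lies on no hypersurface of degree $<e$. Let $I_Z\subset S$ be the ideal of $Z$, and set $M_Z=I_Z/(g)\subset R$.

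\begin{thm}
\label{thm5}
Let $W$ be any reduced hypersurface and let $Z\subset W$ be admissible.
\begin{enumerate}
\item There is a reduced hypersurface $V$ such that $V'$ is free, $D_0(f)/D_0(f')\simeq M_Z$ up to a shift, and $m(D_0(f))=n+m(M_Z)$.
\item There is a free hypersurface $V$ such that $D_0(f')^*/D_0(f)^*\simeq M_Z$ up to a shift, and $m(D_0(f')^*)=n+m(M_Z)$.
\end{enumerate}
\end{thm}

This gives sharp bounds in the non-factorial case as well. Let $s^-(W)$ be the supremum of $m(D_0(f))$ over all $V$ such that $V'$ is free. Let $s^+(W)$ be the supremum of $m(D_0(f')^*)$ over all free $V$.

\begin{cor}
\label{cor6}
With this notation, the following hold.
\begin{enumerate}
\item If $W$ is a reduced plane curve, then $s^-(W)=s^+(W)=e+2$.
\item If $W$ is normal, then $s^-(W)=s^+(W)=n+\sup_M m(M)$, where $M$ runs through the graded reflexive $R$-modules of rank one.
\item If $W$ is a smooth surface in $\PP^3$ of Picard number at least two, then $s^-(W)=s^+(W)=\infty$. For every other smooth $W$ with $n\geq 3$, one has $s^-(W)=s^+(W)=n+1$.
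\end{enumerate}
\end{cor}

The inequality $s^+(W)\leq e+2$ for plane curves also follows from \cite{ADP}, and the resolutions for a smooth conic are described in \cite{Mac}. We do not determine the exact values $s^{\pm}(W)$ for non-normal $W$ when $n\geq 3$.

\section{Some preliminaries}

We use Saito's criterion \cite{Sa}: for a reduced form $f$, a set of $n+1$ homogeneous elements of $D(f)$ is a basis if and only if its determinant is a non-zero constant multiple of $f$.

Consider the homogeneous ideal
$$B=\{\theta(g) \bmod g \ : \ \theta\in D(f)\}\subset R.$$
For hyperplane arrangements its use goes back to H. Terao \cite{Te}, and it is central in \cite{Abe,ADe}. It contains all the products $f\,\partial g/\partial x_i$, and hence it contains a non-zero divisor. We identify $\Hom_R(B,R)$ with the fractional ideal $R:B$ in the total ring of fractions of $R$. Since $D(f')=D(f)\cap D(g)$, we have an exact sequence
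\begin{equation}
\label{seqB}
0\to D_0(f')\to D_0(f)\to B(e-1)\to 0.
\end{equation}

\begin{prop}
\label{propA}
Let $W$ be any reduced hypersurface.
\begin{enumerate}
\item If $V'$ is free, then $B$ is a reflexive $R$-module.
\item If $V$ is free, then $D_0(f')^*$ consists of the quotients $\lambda/g$, where $\lambda\in D_0(f)^*$ satisfies, for some $c\in R:B$,
$$\lambda(\theta)=c\,\theta(g) \ \text{ in } R \ \text{ for all }\theta\in D_0(f).$$
The map $\lambda/g\mapsto c$ induces an isomorphism $D_0(f')^*/D_0(f)^*\simeq R:B$, up to a shift.
\end{enumerate}
\end{prop}

\proof
(1) Let $\pp\subset S$ be a prime of height at least $3$ containing $g$. The module $D_0(f)$ is the kernel of a map of free modules, so $\depth D_0(f)_\pp\geq 2$. The module $D_0(f')$ is free, so $\depth D_0(f')_\pp\geq 3$. Then \eqref{seqB} gives $\depth B_\pp\geq 2$. As $B$ is torsion free over $R$, it satisfies Serre's condition $(S_2)$. Over the Gorenstein ring $R$ this implies that $B$ is reflexive.

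(2) We have $gD_0(f)\subset D_0(f')$, so every element of $D_0(f')^*$ has the form $\lambda/g$ with $\lambda\in D_0(f)^*$. Such a quotient belongs to $D_0(f')^*$ exactly when $\lambda \bmod g$ vanishes on $D_0(f')$, that is, factors through $B$. Every $c\in\Hom_R(B,R)$ occurs, since $D_0(f)$ is free. Finally, $c=0$ exactly when $\lambda/g\in D_0(f)^*$.
\endproof

\begin{lem}
\label{lemk}
If $R$ is factorial and $b$ is the greatest common divisor of the elements of $B$, then $\deg b=k+e-1$.
\end{lem}

\proof
For a graded module $M$, let $P_M(t)$ be the product of its Hilbert series with $(1-t)^{n+1}$. We compute modulo $(1-t)^3$. The exact sequence
$$0\to D_0(f)\to S^{n+1}\to S(d-1)\to (S/J_f)(d-1)\to 0$$
gives $P_{D_0(f)}\equiv n+1-t^{1-d}+\tau(V)(1-t)^2$, and similarly for $f'$. Set $\kappa=\deg b-e+1$. The support of $bR/B$ has codimension at least $3$ in $\C^{n+1}$, so $P_{B(e-1)}\equiv t^{\kappa}(1-t^e)$. Now \eqref{seqB} yields
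$$(t^{\kappa}-t^{1-d-e})(1-t^e)\equiv(\tau(V)-\tau(V'))(1-t)^2.$$
Hence $e(\kappa+d+e-1)=\tau(V')-\tau(V)$, which means that $\kappa=k$.
\endproof

The next lemma shows that a failure of factoriality is always detected by an admissible $Z$, even when $W$ is reducible or not normal.

\begin{lem}
\label{lemZ}
If $R$ is not factorial, then there is an admissible $Z$ with $m(M_Z)\geq 2$.
\end{lem}

\proof
Call a homogeneous height one prime $\pp\subset R$ {\it regular} if $R_\pp$ is regular. It is enough to find a regular prime $\pp$ which is not principal. Indeed, if $c$ is a general form of degree $e$, then $R/(c)$ is reduced, and $\pp\cap(c)=c\pp$ is the ideal $M_Z$ of an admissible $Z$. So we assume that all regular primes are principal, and we show that $R$ is factorial.

First, $W$ is irreducible. Indeed, the divisor of a regular prime lies in only one component of $W$, while a form of positive degree vanishes on a divisor in each component.

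Let $\widetilde R$ be the normalization of $R$. It is a non-negatively graded domain whose units are the non-zero constants, and its height one primes lie over height one primes of $R$. Only finitely many of them lie over the singular locus. Choose a linear form $\ell$ outside these. Let $a\in\widetilde R$ be homogeneous of degree $j$. For general $\gamma\in\C$, the element $a'=a+\gamma\ell^j$ is non-zero and lies in none of these primes. Hence each height one prime $\widetilde\pp$ containing $a'$ lies over a regular prime $(\pi)$, and the divisor of $\pi$ in $\widetilde R$ is exactly $\widetilde\pp$. So $a'$ is a constant times a product of such elements $\pi\in R$, and therefore $a\in R$.

Thus $R$ is normal. Its class group is generated by the homogeneous height one primes, see \cite[\S 10]{Fo}. These are now all regular, so $R$ is factorial.
\endproof

\section{The proofs of the results for a factorial hypersurface}

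\subsection{Proof of Theorem \ref{thm3}}

A reflexive ideal in a factorial ring is principal, so $B=bR$ by Proposition \ref{propA} (1). By Lemma \ref{lemk}, there is $\theta\in D_0(f)$ of degree $k$ with $\theta(g)=b$ in $R$. Let $\theta_1,\ldots,\theta_n$ be a basis of $D_0(f')$ with $\deg\theta_i=d_i'$. By \eqref{seqB}, the elements $\theta,\theta_1,\ldots,\theta_n$ generate $D_0(f)$, and their relations are generated by a single one,
$$g\theta=a_1\theta_1+\ldots+a_n\theta_n,\qquad a_i\in S_{k+e-d_i'}.$$
If some $a_j$ is a non-zero constant, then $\theta_j$ can be dropped and we are in case (1). Otherwise the resolution is minimal and we are in case (2).

In case (1) we have $k+e\leq d_n'$. In case (2), the non-free locus of $D_0(f)$ is given by $g=a_1=\ldots=a_n=0$. If it is empty in $\PP^n$, then all the $a_i$ are non-zero. They have positive degree, so $k+e>d_n'$. \qed

\subsection{Proof of Theorem \ref{thm4}}

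Let $\theta_1,\ldots,\theta_n$ be a basis of $D_0(f)$ with $\deg\theta_i=d_i$, and let $\theta_1^*,\ldots,\theta_n^*$ be the dual basis. With $b$ as in Lemma \ref{lemk}, write $\theta_i(g)=ba_i$ in $R$, where $a_i\in S_{d_i-k}$. Since $R$ is factorial, $R:B=b^{-1}R$. By Proposition \ref{propA} (2), the module $D_0(f')^*$ is generated by the $\theta_i^*$ and by an element $\omega$ of degree $-k-e$, with the single relation
$$g\omega=a_1\theta_1^*+\ldots+a_n\theta_n^*.$$
If some $a_j$ is a non-zero constant, then $D_0(f')^*$ is free. Hence so is the reflexive module $D_0(f')$, and we are in case (1), where $k\geq d_1$. Otherwise we are in case (2). If moreover $V'$ is locally free, then as above all the $a_i$ are non-zero of positive degree, so $k<d_1$. \qed

\subsection{Proof of Theorem \ref{thm1}}

For a hyperplane, $R$ is a polynomial ring and $g$ is a linear form. The two claims follow from Theorems \ref{thm3} and \ref{thm4} with $e=1$. \qed

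\section{Examples}

\begin{ex}
\label{ex1}
The surface $V':xy(xw-yz)=0$ in $\PP^3$ is free with exponents $(1,1,1)$, by Saito's criterion applied to
$$x\partial_x+z\partial_z,\quad y\partial_y+w\partial_w,\quad z\partial_z+w\partial_w,\quad x\partial_z+y\partial_w.$$
It has one ordinary triple line and two double lines, so $\tau(V')=6$. Deleting the plane $y=0$ leaves $V:x(xw-yz)=0$, with $\tau(V)=2$. Hence $k=1$. Since $k+1$ is not an exponent of $V'$, Theorem \ref{thm3} gives the minimal resolution
$$0\to S(-2)\to S(-1)^4\to D_0(f)\to 0.$$
\end{ex}

\begin{ex}
\label{ex2}
Take the well known generic arrangement given by $f=x_0\cdots x_n$ and $g=x_0+\ldots+x_n$. The classes of $x_i\partial_{x_i}$, for $1\leq i\leq n$, form a basis of $D_0(f)$, and we get $k=0$ and $a_i=x_i$. By \eqref{seqB}, the module $D_0(f')$ is the module of syzygies of $(x_1,\ldots,x_n,g)$, up to a shift. It needs $\binom{n+1}{2}$ generators. So for $n\geq 3$ the hypersurface $V'$ is dual plus-one generated, but not plus-one generated.
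\end{ex}

\section{An auxiliary construction}

The hypersurfaces in Theorem \ref{thm5} will be obtained by pulling back free divisors. The general method is that of R.-O. Buchweitz and B. Pike \cite{BP}, and for $n=2$ it is close to the construction of free curves in a pencil by J. Vall\`es \cite{Va}.

From now on, zero sets are taken in affine space. Let $A=\C[y_1,\ldots,y_n]$, with Euler derivation $E_A$, and let $\Lambda\subset\C^n$ be the hyperplane $y_1=0$. Consider a map
$$F=(F_1,\ldots,F_n):\C^{n+1}\to\C^n$$
given by forms of the same degree $N$. It induces a map
$$dF:\Der(S)\to S\otimes_A\Der(A)=S^n,\qquad \theta\mapsto(\theta(F_1),\ldots,\theta(F_n)).$$
For $\xi\in\Der(A)$ we write $\xi$ also for $1\otimes\xi$, and we say that $\theta$ {\it lifts} $\xi$ if $dF(\theta)=\xi$. For instance, $E/N$ lifts $E_A$. Let $\delta=\Jac(F_1,\ldots,F_n,\,\cdot\,)$ be the Jacobian derivation, of degree $n(N-1)$. Its coefficients define the critical scheme $\Sigma$ of $F$.

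\begin{lem}
\label{lemP}
Assume that $\Sigma$ has codimension at least two. Then $\ker dF=S\delta$. Let $p\in A$ be a reduced form such that $D(p)$ has a homogeneous basis $\xi_1,\ldots,\xi_n$ with homogeneous lifts $\theta_1,\ldots,\theta_n$. Then $p\circ F$ is reduced, and $\delta,\theta_1,\ldots,\theta_n$ is a basis of $D(p\circ F)$.
\end{lem}

\proof
The kernel has rank one and contains $\delta$, whose coefficients have no common factor. The form $p\circ F$ is reduced, since $F$ is a submersion in codimension one. By the Cauchy--Binet formula,
$$\det(\delta,\theta_1,\ldots,\theta_n)=\pm\det(\theta_j(F_i))=\pm\det(\xi_1,\ldots,\xi_n)\circ F,$$
and Saito's criterion applies.
\endproof

We say that a form $\varphi$ has a {\it node} (resp. a {\it tacnode}) along an irreducible subvariety $\Gamma$ of codimension two if, near a general point of $\Gamma$, there are holomorphic functions $v,w$ with independent differentials such that $\Gamma=\{v=w=0\}$ and
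\begin{equation}
\label{NF}
\varphi=vw \qquad (\text{resp. } \varphi=w(w+v^2)).
\end{equation}

\begin{lem}
\label{lemG}
Let $\varphi,u\in S$ be coprime reduced forms, where $u=1$ is allowed. Set $N=\deg\varphi$ and $Y=\{u=0\}$. Let $K\subset\mm$ be a homogeneous ideal generated in degrees $<N$, whose zero set $X$ has codimension at least two. Assume that
\begin{enumerate}
\item[(a)] $\varphi$ vanishes on $X$, and $Y$ is smooth outside $X$;
\item[(b)] for each codimension two component $\Gamma\not\subset X$ of $\Sing\{\varphi=0\}$, one has $\Gamma\not\subset Y$ and $\varphi$ has a node or a tacnode along $\Gamma$.
\end{enumerate}
Let $F=(\varphi,F_2,\ldots,F_n)$ with $F_2,\ldots,F_n\in K_N$ general. Then the following hold.
\begin{enumerate}
\item $\Sigma$ has codimension at least two, and each component of $Y$ dominates $\C^n$. If $\Gamma$ is as in {\rm (b)}, or is a component of $\{\varphi=u=0\}$ not contained in $X$, then $F_2,\ldots,F_n$ are local coordinates on $\Gamma$ at a general point. In particular, $\Gamma$ dominates $\Lambda$.
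\item There are a non-constant reduced form $q\in A$ prime to $y_1$, and a Zariski closed set $T\subset\C^n$ of codimension at least two with $X\subset F^{-1}(T)$, such that for every $x\notin F^{-1}(T)$:
\begin{enumerate}
\item[(i)] each $\xi\in D(y_1q)$ has a holomorphic lift near $x$ which is tangent to $Y$;
\item[(ii)] if $x\in\Sigma$ and $\varphi(x)=0$, then $x$ lies on some $\Gamma$ as in {\rm (b)}, and there are local coordinates $F_2,\ldots,F_n,v,w$ at $x$ in which $\Gamma=\{v=w=0\}$ and \eqref{NF} holds.
\end{enumerate}
\end{enumerate}
\end{lem}

\proof
(1) For $x\notin X$, the differentials at $x$ of the forms in $K_N$ fill the cotangent space. To see this, take a generator $\kappa$ of $K$ and a linear form $\ell_0$ not vanishing at $x$, and consider $\kappa\ell_0^{N-\deg\kappa-1}\ell$ with $\ell$ linear. The forms with $\ell(x)=0$ give all the covectors vanishing on $x$, and $\ell=\ell_0$ gives one which does not, by Euler's formula.

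The claims about $\Gamma$ and about the components of $Y$ follow. Indeed, each of them is implied by an open rank condition at one chosen smooth point, and $\varphi$ is non-constant on each component of $Y$.

Let $U$ be the complement of $X\cup\Sing\{\varphi=0\}$. On $U$ we have $d\varphi\neq 0$, and the rank $n$ bundle $T^*U/\langle d\varphi\rangle$ is generated by the differentials of the forms in $K_N$. The scheme $\Sigma\cap U$ is the degeneracy scheme of $n-1$ general such sections. By the Bertini--Kleiman theorem \cite{Kl}, it is empty or generically smooth of pure codimension two, and none of its components lies in $\{\varphi u=0\}$. Hence $\Sigma$ has codimension at least two.

(2) Let $\Sigma_Y$ be the critical locus of the restriction of $F$ to $Y\setminus X$. The set $F(\Sigma\cup\Sigma_Y)$ is stable under $\C^*$ and has dimension at most $n-1$. Choose $q$ such that it lies in $\Delta=\{y_1q=0\}$.

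We put into $T$ the origin, which contains $F(X)$, and $\Sing\Delta$. We also put into $T$ the closures of the images of those components of $\Sigma$ and $\Sigma_Y$ which do not dominate a component of $\Delta$. Moreover, we may add the closure of the image of any subvariety of dimension at most $n-2$, such as $(\Sigma\cap Y)\setminus X$. So we may assume that a point $x\in\Sigma\cup\Sigma_Y$ outside $F^{-1}(T)$ is a general point of an $(n-1)$-dimensional component $\Gamma$, that $\Gamma\to\Delta$ is a local isomorphism at $x$, and that $x\notin\Sigma\cap Y$. If $x\in\Sigma$ and $\varphi(x)=0$, then $\Gamma\subset\{\varphi=0\}$. Hence $\Gamma$ does not meet $U$, so it is as in (b), and (ii) follows from (1).

Claim (i) is clear for $x\notin\Sigma\cup Y$. Two cases remain.

\medskip
\noindent{\bf Case 1}: $x\in Y$, and hence $x\notin\Sigma$. The restriction $F|_Y$ is either a local isomorphism at $x$, or has the form $(s,t)\mapsto(s^j,t)$, where $\Delta$ is the first coordinate hyperplane. In both situations $\xi$, being tangent to $\Delta$, lifts to a vector field on $Y$. Extend it to a vector field $\theta'$ near $x$. Then $dF(\theta')-\xi$ is divisible by $u$. As $dF$ is surjective at $x$, this difference equals $u\,dF(\theta'')$ for some $\theta''$. The required lift is $\theta'-u\theta''$.

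\medskip
\noindent{\bf Case 2}: $x\in\Sigma$, and hence $x\notin Y$. Choose coordinates $(s,t)$ at $F(x)$, where $t=(t_2,\ldots,t_n)$ and $\Delta=\{s=0\}$. There are coordinates $(t,v,w)$ at $x$ in which $\Gamma=\{v=w=0\}$ and $F=(\psi(t,v,w),t)$. The vector field $\xi$ is a combination of $s\partial_s$ and the $\partial_{t_i}$. These all lift if
$$\psi,\ \psi_{t_2},\ldots,\psi_{t_n}\in(\psi_v,\psi_w).$$
If $\Gamma$ meets $U$, then $\Sigma$ is smooth at $x$. So $(\psi_v,\psi_w)=(v,w)$, and the condition holds because $\psi$ vanishes on $\Gamma$. Otherwise $\Gamma$ is as in (b). We then take $s=y_1$ and $t_i=y_i$, so that $\psi$ is one of the polynomials \eqref{NF}. It is independent of $t$ and quasi homogeneous, so the condition holds again.
\endproof

We pass from local holomorphic lifts to polynomial lifts as follows. The analytic local ring $\OO_x$ is faithfully flat over the algebraic one. Together with the Nullstellensatz, this gives the following fact.

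\medskip
\noindent$(*)$ {\it Let $Q$ be a finitely generated graded $S$-module with $Q\otimes_S\OO_x=0$ for all $x\notin F^{-1}(T)$. Then the annihilator of $Q$ in $A$ is a homogeneous ideal whose zero set lies in $T$.}
\medskip

\begin{prop}
\label{propC}
Let $n\geq 1$. Let $f_0,u\in S$ be coprime reduced forms with $f_0$ non-constant, and let $I$ be a homogeneous ideal whose zero set has codimension at least two. Then there is a reduced form $f$, divisible by $f_0$ and prime to $u$, such that $D(f)$ has a homogeneous basis $E,\delta,\theta_2,\ldots,\theta_n$ with
$$\delta\in I\cdot D(f_0)\quad\text{and}\quad\theta_2,\ldots,\theta_n\in I\cdot D(f_0u).$$
\end{prop}

\proof
We use induction on $n$. For $n=1$, let $f$ be the product of $f_0$ with many general linear forms. Then $E$ and $\delta=\Jac(f,\,\cdot\,)$ form a basis of $D(f)\subset D(f_0)$. The module $D(f_0)/I\cdot D(f_0)$ has finite length, so $\delta\in I\cdot D(f_0)$ when $\deg f$ is large.

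Let $n\geq 2$. Set $K=\mm I^2J_{f_0u}$, with zero set $X$, and let $h\in K$ be a general form of large degree. Outside $X$, the hypersurface $f_0u=0$ is smooth, and by Bertini's theorem $h=0$ is smooth and transversal to it. Hence Lemma \ref{lemG} applies to $\varphi=f_0h$ and $u$, with only nodes in (b). We get $F$, $q$ and $T$.

Let $Q$ be the submodule of $S^n/dF(I\cdot D(f_0u))$ generated by $D(y_1q)$. A local lift of $\xi\in D(y_1q)$ is tangent to $\varphi=0$, hence to $f_0=0$. Moreover, $I\OO_x=\OO_x$ for $x\notin X$. So Lemma \ref{lemG} (2)(i) shows that $(*)$ applies to $Q$. Let $I'\subset A$ be its annihilator.

Apply the induction hypothesis in $A$ to the triple $(y_1q,1,I')$. We get a reduced form $p$, divisible by $y_1q$, and a basis $E_A,\xi_2,\ldots,\xi_n$ of $D(p)$ with $\xi_i\in I'\cdot D(y_1q)$. By the definition of $I'$, each $\xi_i$ has a homogeneous lift $\theta_i\in I\cdot D(f_0u)$. By Lemma \ref{lemP}, the form $f=p\circ F$ is reduced and $E,\delta,\theta_2,\ldots,\theta_n$ is a basis of $D(f)$. This form is divisible by $\varphi$. It is prime to $u$, since the components of $Y$ dominate $\C^n$. Finally,
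$$\delta=\sum_{j=0}^n\frac{\partial F_2}{\partial x_j}\Jac(\varphi,x_j,F_3,\ldots,F_n,\,\cdot\,).$$
Here $\partial F_2/\partial x_j\in I$, since $F_2\in I^2$. The derivations on the right kill $\varphi$, so they lie in $D(f_0)$.
\endproof

\section{The proofs of Theorems \ref{thm5} and \ref{thm2} and of Corollary \ref{cor6}}

\subsection{Proof of Theorem \ref{thm5}}

We use the letters $W$ and $Z$ also for the affine cones.

\medskip
\noindent{\bf Step 1.} {\it A hypersurface tangent to $W$ along $Z$.}

Let $K=\mm J_g$, with zero set $X$. Let $h$ be a general form of large degree in the ideal $K\cdot(I_Z^2+(g))$. It vanishes on $X$. By Bertini's theorem, $h=0$ is smooth and transversal to $W$ outside $X\cup Z$. In particular, $h$ is reduced and prime to $g$.

At a general point of a component of $Z$, the ideal $I_Z$ is generated by two local coordinates $g,z$, and $h=\alpha g+\beta z^2$ with $\alpha,\beta$ units. So $h=0$ is smooth there. Setting $w=\alpha^{1/2}g$ and $v=\beta^{1/2}\alpha^{-1/4}z$, we get
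$$h=\alpha^{1/2}(w+v^2),\qquad gh=w(w+v^2).$$
Thus $h$ cuts out on $W\setminus X$ a divisor $2Z+Z_1$, where $Z+Z_1$ is reduced. The form $gh$ has a tacnode along each component of $Z$ and a node along each component of $Z_1$.

We also record a degree estimate, valid for any $F$ as in the previous section. If $\xi\in\Der(A)$ is homogeneous of degree at least $n+1$, and $\theta$ is a homogeneous derivation such that $dF(\theta)$ is a non-zero multiple of $\xi$, then
\begin{equation}
\label{deg}
\deg\theta\geq(n+1)N-(N-1)>n(N-1)=\deg\delta.
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it The hypersurface for claim $(1)$.}

Apply Lemma \ref{lemG} with $\varphi=gh$ and $u=1$, to get $F$, $q$ and $T$. Let $Q$ be the submodule of $S^n/dF(\Der(S))$ generated by $D(y_1q)$ and $hI_Z\cdot D(q)$. We check that $Q\otimes\OO_x=0$ for $x\notin F^{-1}(T)$. This is clear if $x\notin\Sigma$. If $\varphi(x)\neq 0$, it follows from (i), since $y_1D(q)\subset D(y_1q)$. In the remaining case we use the coordinates in (ii). The first projection $\OO_x^n\to\OO_x$ then identifies the cokernel of $dF$ with $\OO_x/(\varphi_v,\varphi_w)$. At a node, $h\in(v,w)=(\varphi_v,\varphi_w)$. At a tacnode, $(\varphi_v,\varphi_w)=(2w+v^2,v^3)$ and $h$ is a unit times $v^2$ modulo this ideal, so
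\begin{equation}
\label{colon}
(\varphi_v,\varphi_w):h=(v,w)=I_Z\OO_x.
\end{equation}
In both cases $hI_Z$ kills the cokernel. Together with (i), this proves the vanishing.

Let $I'$ be the intersection of $(y_1,\ldots,y_n)^{n+1}$ with the annihilator of $Q$ in $A$. By $(*)$, we can apply Proposition \ref{propC} in $A$ to the triple $(q,y_1,I')$. We get a reduced form $p$ prime to $y_1$, and a basis $\xi_1=E_A,\xi_2,\ldots,\xi_n$ of $D(p)$ with
$$\xi_2\in I'\cdot D(q),\qquad \xi_3,\ldots,\xi_n\in I'\cdot D(y_1q).$$
By Saito's criterion, $\xi_1,y_1\xi_2,\xi_3,\ldots,\xi_n$ is a basis of $D(y_1p)$. By the choice of $I'$, these derivations have homogeneous lifts $\theta_1=E/N,\theta_2,\ldots,\theta_n$. Set
$$f=h\cdot(p\circ F),\qquad\text{so that}\qquad f'=fg=(y_1p)\circ F.$$
By Lemma \ref{lemP}, the form $f'$ is reduced and $D(f')$ is free with basis $\delta,\theta_1,\ldots,\theta_n$.

\medskip
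\noindent{\bf Step 3.} {\it Proof of claim $(1)$.}

Let $G=\{\theta\in\Der(S):dF(\theta)\in Sh\xi_2\}$. For $\theta\in G$ we have $\theta(p\circ F)\in(p\circ F)$ and $\theta(gh)\in(h)$, so $G\subset D(f)$. We claim that
\begin{equation}
\label{split}
D(f)=G\oplus\bigoplus_{i\neq 2}S\theta_i.
\end{equation}
The sum is direct, since the $\xi_i$ are linearly independent over $S$. For $\theta\in D(f)$ we have $g\theta\in D(f')$, say $g\theta=a_0\delta+\sum_{i\geq 1} a_i\theta_i$. Then
$$g\,dF(\theta)=a_2gh\xi_2+a_1\xi_1+\sum_{i\geq 3}a_i\xi_i.$$
The determinant of $\xi_1,\ldots,\xi_n$ in $S^n$ is a constant times $p\circ F$, which is prime to $g$. Hence $g$ divides $a_1,a_3,\ldots,a_n$. Subtracting the corresponding terms $(a_i/g)\theta_i$ from $\theta$ leaves an element of $G$. This proves \eqref{split}.

Next, $G/S\delta$ is isomorphic, up to a shift, to the ideal
$$J=\{a\in S: ah\xi_2\in dF(\Der(S))\}.$$
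The choice of $I'$ gives $I_Z\subset J$. For the converse, note that $y_1$ does not divide $\xi_2(y_1)$. Otherwise all of $D(p)$ would be tangent to $\Lambda$, while $p\,\partial_{y_1}$ is not. Each component of $Z$ dominates $\Lambda$, so $\xi_2(y_1)\circ F$ is a unit at its general point $x$. For $a\in J$ we thus get $ah\in(\varphi_v,\varphi_w)\OO_x$, and $a(x)=0$ by \eqref{colon}. Therefore $J=I_Z$.

Under this isomorphism $\theta_2$ corresponds to $g$. Hence, up to a shift,
$$D_0(f)/D_0(f')\simeq G/(S\delta+S\theta_2)\simeq M_Z.$$
By \eqref{deg}, the element $\delta$ has minimal degree in $G$, so $m(G)=1+m(I_Z)$. Since $Z$ is admissible, $g$ has minimal degree in $I_Z$, so $m(I_Z)=1+m(M_Z)$. Now \eqref{split} gives
$$m(D_0(f))=m(G)+n-2=n+m(M_Z).$$

\medskip
\noindent{\bf Step 4.} {\it The hypersurface for claim $(2)$.}

This time apply Lemma \ref{lemG} with $\varphi=h$ and $u=g$, to get new $F$, $q$, $T$ and $\delta$. By Step 1, there is no $\Gamma$ as in (b). Let $b\in R$ be the class of $\delta(g)$. On $W\setminus X$ it is, up to a unit, the Jacobian determinant of $F|_W$. It is a non-zero divisor, since the components of $W$ dominate $\C^n$.

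At a general point of a component of $Z$ (resp. of $Z_1$), there are coordinates $F_2,\ldots,F_n,v$ on $W$ with $h|_W=v^2$ (resp. $h|_W=v$). In both cases $b$ generates $M_Z$ at this point. In particular, $b\in M_Z$. After enlarging $T$, we may assume that $b$ generates $M_Z$ at each point of $\{g=h=0\}$ outside $F^{-1}(T)$.

Consider the graded module
$$\LL=\{\theta\in\Der(S): I_Z\cdot\theta(g)\subset(\delta(g),g)\},$$
which contains $D(g)$ and $\delta$. Let $Q$ be the submodule of $S^n/dF(\LL)$ generated by $D(q)$, and let $x\notin F^{-1}(T)$. If $h(x)\neq 0$, then $Q\otimes\OO_x=0$ by (i), since $y_1D(q)\subset D(y_1q)$. If $h(x)=0$, then $x\notin\Sigma$ by (ii), and $\LL\otimes\OO_x$ contains all germs of vector fields by the previous paragraph. So again $Q\otimes\OO_x=0$.

Define $I'$ from $Q$ as in Step 2, and apply Proposition \ref{propC} in $A$ to $(q,y_1,I')$. We get a reduced form $p$ prime to $y_1$, and a basis $E_A,\xi_2,\ldots,\xi_n$ of $D(p)$ with $\xi_i\in I'\cdot D(q)$. Each $\xi_i$ has a homogeneous lift $\theta_i\in\LL$. By Lemma \ref{lemP}, the hypersurface $V:f=p\circ F=0$ is reduced and free, and the classes of $\delta,\theta_2,\ldots,\theta_n$ form a basis of $D_0(f)$. By Lemma \ref{lemG} (1), the form $f$ vanishes identically on no component of $W$ and on no component of $Z$.

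\medskip
\noindent{\bf Step 5.} {\it Proof of claim $(2)$.}

We show that $R:B=b^{-1}M_Z$. Since $D(f)\subset\LL$, we have $M_ZB\subset bR$, which gives one inclusion. Conversely, let $c\in R:B$. Then $cb\in R$, because $b\in B$. Let $\pp$ be a minimal prime of $M_Z$. One of the elements $f\,\partial g/\partial x_i$ of $B$ lies outside $\pp$, so $c\in R_\pp$. As $b\in\pp$, we get $cb\in\pp$. The ideal $M_Z$ is radical, so $cb\in M_Z$.

Proposition \ref{propA} (2) now gives $D_0(f')^*/D_0(f)^*\simeq M_Z$, up to a shift. To count the generators, identify $D_0(f)^*$ with $S^n$ by evaluation on $\delta,\theta_2,\ldots,\theta_n$, and set $P=gD_0(f')^*$. Then $gS^n\subset P\subset S^n$. We claim that
\begin{equation}
\label{me}
P\subset\mm^eS^n.
\end{equation}
Let $\lambda\in P\setminus gS^n$ be homogeneous, corresponding to $c\neq 0$. Then $\lambda(\delta)$ reduces to the non-zero element $cb$ of $M_Z$, so it has degree at least $e$. By \eqref{deg}, the other coordinates $\lambda(\theta_i)$ are zero or have larger degree. This proves \eqref{me}.

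It follows that $\mm P\subset\mm^{e+1}S^n$. Hence the $n$ basis elements of $gS^n$ are linearly independent in $P/\mm P$, and so
$$m(D_0(f')^*)=m(P)=n+m(P/gS^n)=n+m(M_Z).$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}}

Condition (3) implies (1) and (2) by Theorems \ref{thm3} and \ref{thm4}. If $R$ is not factorial, then Lemma \ref{lemZ} and Theorem \ref{thm5} show that both (1) and (2) fail.

For the last claim, it remains to treat the case where $R$ is factorial and $e\geq 2$. Take $I_Z=(g,c)$, where $c$ is a general form of degree $e$. The two modules given by Theorem \ref{thm5} then have $n+1$ minimal generators and one relation.

In Step 3, choose a homogeneous $\theta$ with $dF(\theta)=ch\xi_2$. The relation is $g\theta=c\theta_2+a\delta$, and $a\in\mm^e$ by \eqref{deg}. In Step 5, the relation is $g\omega=\sum a_i\theta_i^*$ as in the proof of Theorem \ref{thm4}, and $a_i\in\mm^e$ by \eqref{me}. In both cases all the coefficients lie in $\mm^2$. By the uniqueness of minimal resolutions, neither module is free or plus-one generated. \qed

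\subsection{Proof of Corollary \ref{cor6}}

By \eqref{seqB} and Proposition \ref{propA}, we have $m(D_0(f))\leq n+m(B)$ when $V'$ is free, and $m(D_0(f')^*)\leq n+m(R:B)$ when $V$ is free. In each case the $R$-module on the right is reflexive of rank one.

\medskip
(1) For $n=2$ such a module is maximal Cohen--Macaulay. Hence it is free of rank $e$ over a linear Noether normalization of $R$, and $s^{\pm}(W)\leq e+2$.

No non-zero form of degree $e-1$ vanishes on $W$. So we can choose, one at a time, $\binom{e+1}{2}$ smooth points of $W$ lying on no curve of degree $e-1$. They form an admissible $Z$ with $\dim(I_Z)_e\geq e+1$, so $m(M_Z)\geq e$. Theorem \ref{thm5} gives the opposite inequality.

\medskip
(2) Let $M$ be graded and reflexive of rank one, and let $\sigma\in\Hom_R(M,R)$ be a general element of large degree. By Bertini's theorem on the smooth locus of $W$, the zero divisor $Z$ of $\sigma$ is reduced. As $R$ is normal, $\sigma$ identifies $M$ with $M_Z$, up to a shift. Since $\deg\sigma$ is large, $Z$ is admissible. Now apply Theorem \ref{thm5}.

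\medskip
(3) Let $H$ be the hyperplane class. If $n\geq 4$, or if $W$ is a surface of Picard number one, the Lefschetz theorems give $\operatorname{Pic}W=\Z H$. Then $R$ is factorial, and the claim follows from (2).

Let $W$ be a smooth surface of Picard number at least two. For a divisor $D$, the module $M(D)=\bigoplus_tH^0(W,\OO_W(D+tH))$ is reflexive of rank one. By (2), it is enough to show that the numbers $m(M(D))$ are unbounded.

\medskip
\noindent{\bf Case 1}: {\it $W$ contains an irreducible curve $C$ with $C^2<0$.}

For $t\geq 0$, let $j(t)$ be the maximal pole order along $C$ of a rational section of $\OO_W(t)$ which is regular outside $C$. A pole of order exactly $j$ forces $(jC+tH)\cdot C\geq 0$, so $j(t)$ is finite. Multiplication by a general linear form shows that $j(t)$ is non-decreasing. It is unbounded, since $|C+tH|$ has no base points for large $t$ and we can take powers of sections. Hence $j(t)>j(t-1)$ for infinitely many $t$.

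For such a $t$ and any $l\geq j(t)$, the module $M(lC)$ has a minimal generator in degree $t$, because its elements of lower degree have pole order at most $j(t-1)$. Therefore $m(M(lC))\to\infty$ as $l\to\infty$.

\medskip
\noindent{\bf Case 2}: {\it $W$ contains no such curve.}

Then every effective divisor is nef. By the Hodge index theorem, there is a divisor $D$ with $D\cdot H=0$ and $D^2<0$. Let $t_l$ be the initial degree of $M(lD)$, and set $L=lD+t_lH$. Since $L$ is nef, we have $t_l\geq 0$ and $l^2D^2+et_l^2\geq 0$. Hence $t_l\to\infty$.

The canonical class of $W$ is $(e-4)H$ and $L+4H$ is ample. Kodaira vanishing and the Riemann--Roch theorem give
$$h^0(L+eH)=\chi(\OO_W)+\tfrac12(L+eH)\cdot(L+4H)\geq\chi(\OO_W)+\tfrac12e(e+4)t_l.$$
On the other hand, all the generators of $M(lD)$ have degree at least $t_l$, so
$$h^0(L+eH)\leq m(M(lD))\dim S_e.$$
Therefore $m(M(lD))\to\infty$. \qed

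\end{document}
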